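\documentclass[10pt]{amsart}
\usepackage{amsthm, amssymb, hyperref, a4wide}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{defi}[subsection]{Definition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\NNN}{\operatorname{N}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\w}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
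\newcommand{\eps}{\varepsilon}

\title[The inductive AM and BAW conditions for cyclic defect: a short proof]{A short proof of the inductive Alperin-McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koshitani and Sp\"ath showed that blocks of quasisimple groups with cyclic defect groups satisfy the inductive Alperin-McKay (AM) and the inductive blockwise Alperin weight (BAW) conditions. We give a short proof that covers both conditions and all primes at once. Apart from textbook character and block theory, it rests only on Dade's 1966 description of these blocks and on the Harris-Kn\"orr correspondence.
\end{abstract}

\maketitle

\section{Introduction}

The Alperin-McKay conjecture and Alperin's weight conjecture express the numbers of height zero characters and of irreducible Brauer characters of a block in terms of local subgroups. Sp\"ath \cite{SpAM,SpBAW} reduced them to statements on quasisimple groups, the inductive AM and BAW conditions. These ask for equivariant bijections such that corresponding characters have extensions lying in corresponding blocks.

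For blocks with cyclic defect groups both conditions were established by Koshitani and Sp\"ath \cite[Theorem 1.1]{KS13}. Their work appeared in two parts, \cite{KS16a} for odd primes and \cite{KS16b} for the prime $2$. Our aim is a short proof of their theorem.

\begin{thm}[Koshitani-Sp\"ath]\label{main}
Let $p$ be a prime and $S$ a finite non-abelian simple group.
\begin{enumerate}
\item[(a)] Every $p$-block with cyclic defect groups of the universal covering group of $S$ satisfies the inductive AM condition (Definition \ref{defAM}).
\item[(b)] Every $p$-block with cyclic defect groups of the universal $p'$-covering group of $S$ satisfies the inductive BAW condition (Definition \ref{defBAW}).
\end{enumerate}
\end{thm}

Quasisimple groups enter only at the very end. The substance of the proof is the following statement on arbitrary finite groups.

\begin{thm}\label{general}
Let $b$ be a $p$-block of a finite group $N$ with cyclic defect group $D$, and let $b'$ be its Brauer correspondent in $\NNN_N(D)$. There are $\Aut(N)_{b,D}$-equivariant bijections $\Irr(b)\to\Irr(b')$ and $\IBr(b)\to\IBr(b')$, both written $\psi\mapsto\psi'$, with the following property. If $N\lhd G$ and $\w\psi$ is an extension of $\psi$ to $G$, then $\psi'$ has an extension $\w\psi'$ to $\NNN_G(D)$ such that
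\begin{enumerate}
\item[(a)] $\Cent_G(N)$ acts by the same scalars in representations affording $\w\psi$ and $\w\psi'$, and
\item[(b)] $\bl\big(\w\psi'_{\NNN_J(D)}\big)^J=\bl(\w\psi_J)$ whenever $N\leq J\leq G$.
\end{enumerate}
\end{thm}

The proof in \cite{KS13} constructs extensions one Sylow subgroup of $G/N$ at a time and glues them with Brauer's characterization of characters. It uses the Green correspondence, the theory of nilpotent blocks and their extensions, and the results on block extensions from \cite{Dade73,Murai,KS15}. It treats $p=2$ separately and derives the BAW condition from the AM condition. The later work known to us quotes the theorem. For instance, a version for Brauer characters of arbitrary finite groups is deduced from it in \cite[Proposition 8.5]{MRR}.

We use none of these tools. After passing to a central extension we may assume that $\psi'$ has some extension, and we correct that extension by two linear characters. The first one achieves (b), and it exists for \emph{every} equivariant bijection. This settles the case of Brauer characters. The second one has $p$-power order and achieves (a). It exists if $\psi'$ occurs in the restriction of $\psi$ with multiplicity prime to $p$, or if a suitable Galois automorphism fixes both characters. We read off from Dade's character formulas a bijection for which one of these alternatives always holds.

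Several ideas come from earlier work. The graded algebra and the subgroup $L$ in Lemma \ref{compare} are due to Dade \cite{Dade73}, and $L$ is his ramification group $G[b]$. That lemma is a short substitute for results of \cite{Murai} and \cite[Theorem C]{KS15}; see also \cite{MM} for the role of the Brauer map. The idea of extending over a cyclic quotient by the ramification group occurs in \cite[Proposition 5.3]{KS13} for exceptional characters. The Galois argument in Lemma \ref{central} is a variant of the use of $p$-rational characters in \cite[Lemma 5.4]{KS13}, and the rooted Brauer tree is used in \cite[Section 4]{KS13}. The statement of Lemma \ref{ibr} is known from \cite{Dade96}; we prove it by counting. The determinant argument in Lemma \ref{central} and the construction in Lemma \ref{groupA} are folklore.

Section \ref{secnot} fixes notation and Section \ref{secrecall} states the results that we quote. The bijections are constructed in Section \ref{secbij} and the extensions in Section \ref{secext}, which completes the proof of Theorem \ref{general}. The two parts of Theorem \ref{main} follow in Sections \ref{secAM} and \ref{secBAW}.

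\section{Notation}\label{secnot}

We follow \cite{Isa} and \cite{Nav}. Blocks are taken with respect to a fixed prime $p$. Let $\cO$ be the localization of the ring of algebraic integers at a maximal ideal containing $p$. Let $k$ be its residue field, which is algebraically closed, and $^*\colon\cO\to k$ the quotient map. We write $\bl(\psi)$ for the block of a character $\psi$, and $\chi^0$ for the restriction of $\chi$ to $p$-regular elements. Stabilizers and restrictions are denoted by subscripts. So are the $p$-part and the $p'$-part of a group element or of a linear character.

We freely use the Clifford correspondence, Gallagher's theorem, and the extendibility of invariant characters over cyclic quotients. See \cite[(6.11), (6.17), (11.22)]{Isa} for ordinary characters and \cite[(8.9), (8.20), (8.12)]{Nav} for Brauer characters.

Let $N\lhd G$, and let $(kG)^N$ be the centralizer of $N$ in $kG$. It has the $N$-conjugacy class sums as a basis. Suppose that $\w\psi\in\Irr(G)\cup\IBr(G)$ restricts irreducibly to $N$. By Schur's lemma these class sums act as scalars in a representation affording $\w\psi$. Reducing the scalars modulo $p$ in the ordinary case, we obtain a $G$-invariant algebra homomorphism
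\[\omega_{\w\psi}\colon (kG)^N\longrightarrow k .\]
For $N\leq J\leq G$, its restriction to $\Z(kJ)$ is the central character of $\bl(\w\psi_J)$. The central character of a block $B$ is denoted by $\omega_B$.

Let $D\leq N$ be a $p$-subgroup, $H:=\NNN_G(D)$ and $M:=\NNN_N(D)$. The Brauer homomorphism $\Br_D$ deletes the group elements outside $\Cent_G(D)$, and it maps $(kG)^N$ into $(kH)^M$. Every block $c$ of $\NNN_J(D)$ induces to $J$, and $\omega_{c^J}=\omega_c\circ\Br_D$ by \cite[Theorem (4.14)]{Nav}. Hence, if $\w\psi'$ is a character of $H$ that restricts irreducibly to $M$, then condition (b) of Theorem \ref{general} follows from the single identity
\begin{equation}\label{match}
\omega_{\w\psi}=\omega_{\w\psi'}\circ\Br_D\quad\text{on }(kG)^N .
\end{equation}

\section{Blocks with cyclic defect groups - known results}\label{secrecall}

The following notation is in force throughout Sections \ref{secrecall} to \ref{secext}.

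\begin{notation}\label{local}
Let $b$ be a block of a finite group $N$ with cyclic defect group $D\neq1$. Put $M:=\NNN_N(D)$ and $C:=\Cent_N(D)$, and let $b'$ be the Brauer correspondent of $b$ in $M$. Fix a block $b_0$ of $C$ covered by $b'$, and let $\theta$ be its canonical character.

We recall the standard description of $b'$ from \cite[Chapter 9]{Nav}. The character $\theta$ has defect zero as a character of $C/D$, and $\IBr(b_0)=\{\theta^0\}$. We have $\Irr(b_0)=\{\theta_\la\mid\la\in\Irr(D)\}$, where $\theta_\la(c)=\la(c_p)\theta(c_{p'})$ if $c_p\in D$, and $\theta_\la(c)=0$ otherwise. The only block of $M$ covering $b_0$ is $b'$. The group $E:=M_\theta/C$ is a $p'$-subgroup of $\Aut(D)$. So it is cyclic, its order $e$ (the inertial index) divides $p-1$, and it acts freely on $\Irr(D)\setminus\{1\}$. By Clifford theory $\Irr(b')$ consists of
\begin{itemize}
\item the characters $\chi'_\la:=(\theta_\la)^M$ with $\la\neq1$, one for each $E$-orbit, and
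\item the characters $\eta^M$, where $\eta$ runs over the $e$ extensions of $\theta$ to $M_\theta$.
\end{itemize}
All of them have height zero. The characters $\eta^M$ are those with $D$ in their kernel. They have defect zero as characters of $M/D$, and $\eta\mapsto(\eta^M)^0$ is a bijection onto $\IBr(b')$.

Finally put $\Gamma:=\Aut(N)_{D,\theta}$. The group $\Aut(N)_{b,D}$ is generated by $\Gamma$ and the conjugations by elements of $M$. So equivariance need only be checked for $\Gamma$.
\end{notation}

\begin{thm}[{Dade \cite[Theorem 1 and Corollary 1.9]{Dade66}, see also \cite[\S68]{Dornhoff}}]\label{dade}
\leavevmode
\begin{enumerate}
\item[(a)] We have $|\IBr(b)|=e$. The set $\Irr(b)$ consists of non-exceptional characters $\xi_1,\dots,\xi_e$ and of exceptional characters $\chi_\la$, one for each $E$-orbit of characters $1\neq\la\in\Irr(D)$. All have height zero.
\item[(b)] There is a tree with edge set $\IBr(b)$, with one vertex for each $\xi_j$ and one vertex carrying all the $\chi_\la$, such that for $\chi\in\Irr(b)$ the Brauer character $\chi^0$ is the sum of the edges at the vertex of $\chi$.
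\item[(c)] For $1\neq x\in D$ the block $(b_0)^{\Cent_N(x)}$ has a unique irreducible Brauer character $\varphi_x$. There are signs $\eps,\eps_1,\dots,\eps_e$, and signs $\gamma_x$ that depend only on $\langle x\rangle$ and equal $1$ if $\langle x\rangle=D$, such that for all $p$-regular $y\in\Cent_N(x)$
\[
\chi_\la(xy)=\frac{\eps\gamma_x}{|\Cent_N(x)|}\sum_{g\in\NNN_N(\langle x\rangle)}\la(x^g)\varphi_x(y^g),\qquad
\xi_j(xy)=\frac{\eps_j\gamma_x}{e\,|\Cent_N(x)|}\sum_{g\in\NNN_N(\langle x\rangle)}\varphi_x(y^g).
\]
\end{enumerate}
\end{thm}

Characters of $b$ vanish on elements whose $p$-part is not conjugate into $D$, so (c) gives all their values on $p$-singular elements. If $x$ generates $D$, then $\varphi_x=\theta^0$ and the first formula reads
\begin{equation}\label{generator}
\chi_\la(xy)=\eps\chi'_\la(xy).
\end{equation}

\begin{notation}\label{eone}
If $e=1$, we also put $\chi_1:=\xi_1$ and $\chi'_1:=\theta^M$. The tree then has a single edge, so all $\chi_\la^0$ coincide and $\sum_{\la\in\Irr(D)}\chi_\la$ is projective. By (c), the value of this sum at a generator of $D$ is $(\eps_1-\eps)|M:C|\theta(1)$, so $\eps_1=\eps$. Thus for $e=1$ the first formula of (c) and \eqref{generator} hold for all $\la\in\Irr(D)$.
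\end{notation}

\begin{thm}[{Harris-Kn\"orr \cite{HK}, see \cite[Theorem (9.28)]{Nav}}]\label{hk}
If $N\lhd G$, then block induction is a bijection from the blocks of $\NNN_G(D)$ covering $b'$ to the blocks of $G$ covering $b$. It preserves defect groups.
\end{thm}

\section{Equivariant bijections for blocks with cyclic defect groups}\label{secbij}

In this section we construct the two bijections of Theorem \ref{general}. For Brauer characters we need nothing beyond equivariance.

\begin{lem}\label{ibr}
There is an $\Aut(N)_{b,D}$-equivariant bijection $\IBr(b)\to\IBr(b')$.
\end{lem}

\begin{proof}
Since $\Aut(D)$ is abelian, $\Gamma$ acts trivially on $E$. Multiplication by $\Irr(E)$ therefore commutes with $\Gamma$, and it permutes the extensions of $\theta$ to $M_\theta$ transitively. So all elements of $\IBr(b')$ have the same stabilizer $\Gamma_0$ in $\Gamma$. As both sets have $e$ elements, it suffices to show that $\Gamma_\phi=\Gamma_0$ for every $\phi\in\IBr(b)$. Since $e<p$, the $p$-elements of $\Gamma$ act trivially on both sets. It is thus enough to prove that $Y_\phi=Y\cap\Gamma_0$ for every cyclic $p'$-subgroup $Y\leq\Gamma$.

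Let $G:=N\rtimes Y$, so that $\NNN_G(D)=M\rtimes Y$. The blocks in Theorem \ref{hk} have defect group $D$, because $p\nmid|Y|$. Corresponding blocks are therefore Brauer correspondents and have the same inertial index. By Theorem \ref{dade}(a) they have equally many irreducible Brauer characters. On the other hand, exactly $|Y_\phi|$ irreducible Brauer characters of $G$ lie over the $Y$-orbit of $\phi$, and this orbit has length $|Y:Y_\phi|$. The same count applies to $M\rtimes Y$. Comparing the totals and multiplying by $|Y|$ gives
\[\sum_{\phi\in\IBr(b)}|Y_\phi|^2=e\,|Y\cap\Gamma_0|^2 .\]
Applied to $Y\cap\Gamma_0$ in place of $Y$, this equation shows that $Y\cap\Gamma_0$ fixes every $\phi$. So $Y\cap\Gamma_0\leq Y_\phi$ for all $\phi$, and the equation for $Y$ forces equality.
\end{proof}

For an integer $r$ prime to $p$, let $\sigma_r$ be the Galois automorphism that fixes the roots of unity of $p'$-order and raises those of $p$-power order to the $r$-th power. Thus $\chi^{\sigma_r}(g)=\chi(g_p^{\,r}g_{p'})$ for every character $\chi$.

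\begin{defi}
We call $\chi\in\Irr(b)$ and $\chi'\in\Irr(b')$ \emph{linked} if one of the following holds:
\begin{enumerate}
\item[(L1)] the multiplicity $[\chi_M,\chi']$ is prime to $p$;
\item[(L2)] $\sigma_r$ fixes both $\chi$ and $\chi'$ for some $r\not\equiv0,1\pmod p$.
\end{enumerate}
\end{defi}

\begin{prop}\label{irr}
There is an $\Aut(N)_{b,D}$-equivariant bijection $\Lambda\colon\Irr(b)\to\Irr(b')$ such that $\chi$ and $\Lambda(\chi)$ are linked for every $\chi\in\Irr(b)$.
\end{prop}

\begin{proof}
Let $a\in\Gamma$. Clearly $(\chi'_\la)^a=\chi'_{\la^a}$. Since $a$ fixes $b_0$ and every subgroup of $D$, it fixes every $\varphi_x$. By Theorem \ref{dade}(c), the characters $(\chi_\la)^a$ and $\chi_{\la^a}$ agree on $p$-singular elements. Hence
\begin{equation}\label{action}
(\chi_\la)^a=\chi_{\la^a}\quad\text{whenever $a$ fixes $\chi_\la^0$.}
\end{equation}
The same formulas show that $\sigma_r$ fixes each $\xi_j$ and maps $\chi_\la$ to $\chi_{\la^r}$. This last statement also applies to the block $b'$, which has the same $D$, $b_0$ and $E$.

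\medskip\noindent\emph{The case $e>1$.} Choose $r$ such that $x\mapsto x^r$ generates $E$. Then $r\not\equiv1\pmod p$, and $\la^r$ is $E$-conjugate to $\la$. So $\sigma_r$ fixes all characters of $b$ and of $b'$, and any equivariant bijection will do.

The tree has at least two edges, so two characters lie at the same vertex if and only if they agree on $p$-regular elements. Hence $\Gamma$ acts on the tree. We claim that it fixes a vertex $v$. If there are several exceptional characters, we take their vertex. Otherwise each vertex carries one character, and we consider the centre of the tree, which is a $\Gamma$-stable vertex or edge. Suppose that it is an edge, with ends $\chi$ and $\xi$. Then $\chi+\xi$ is projective, so $|N|_p$ divides $\chi(1)+\xi(1)$. It does not divide $2\chi(1)$, since $p>e>1$ and $D\neq1$. So $\chi(1)\neq\xi(1)$, and $\Gamma$ fixes both ends. This proves the claim.

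Send each vertex other than $v$ to the first edge of its path to $v$. This is an equivariant bijection onto $\IBr(b)$. Together with Lemma \ref{ibr} it matches the characters not at $v$ equivariantly with the characters $\eta^M$. If there are several exceptional characters, we complete the bijection by $\chi_\la\mapsto\chi'_\la$, which is equivariant by \eqref{action}. Otherwise just one character remains on each side.

\medskip\noindent\emph{The case $e=1$.} We use Notation \ref{eone}. By \eqref{action}, $(\chi_\la)^a=\chi_{\la^a}$ for all $\la\in\Irr(D)$ and $a\in\Gamma$. Let $X_0$ be the subgroup of order $p$ of $\Irr(D)$, and let $X$ be a coset of $X_0$. We claim that there is an integer $c_X$ with
\begin{equation}\label{matrix}
[(\chi_\la)_M,\chi'_\mu]=c_X+\eps\,\delta_{\la\mu}\quad\text{for all }\la,\mu\in X .
\end{equation}
It suffices to show that, for each $g\in M$, the number
\[\big(\chi_\la(g)-\eps\chi'_\la(g)\big)\,\ov{\chi'_\mu(g)}\]
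is independent of $\la,\mu\in X$. The second factor vanishes unless $g\in C$ and $g_p\in D$. If this holds and $g_p$ generates $D$, the first factor vanishes by \eqref{generator}. If $g_p$ lies in the maximal subgroup of $D$, then all members of $X$ agree on $\langle g_p\rangle$. So neither factor depends on $\la$ or $\mu$, by Theorem \ref{dade}(c) for $g_p\neq1$ and by Notation \ref{eone} for $g_p=1$. This proves \eqref{matrix}.

Define $\tau\colon\Irr(D)\to\Irr(D)$ by $\tau(\la):=\la^{1+o(\la)/p}$ for $\la\neq1$, where $o(\la)$ is the order of $\la$. Let $\tau(1):=1$ if $p$ is odd, and let $\tau(1)$ be the character of order $2$ if $p=2$. On a coset $X\neq X_0$, the map $\tau$ is multiplication by a fixed non-trivial element of $X_0$. On $X_0$ it is squaring if $p$ is odd, and the transposition if $p=2$. So $\tau$ permutes each coset and commutes with $\Aut(D)$. It has no fixed point, apart from $1$ when $p$ is odd. Put
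\[
\Lambda(\chi_\la):=\begin{cases}\chi'_\la&\text{if }p\nmid[(\chi_\la)_M,\chi'_\la],\\ \chi'_{\tau(\la)}&\text{otherwise.}\end{cases}
\]
This map is equivariant. By \eqref{matrix} the same case applies to all members of a coset, so $\Lambda$ is bijective. In the first case (L1) holds. In the second case $c_X\equiv-\eps\not\equiv0\pmod p$, so (L1) holds if $\tau(\la)\neq\la$. There remains $\la=1$ with $p$ odd, and then (L2) holds with $r=-1$.
\end{proof}

\section{Extensions of characters in Brauer corresponding blocks}\label{secext}

Now let $N\lhd G$ and $H:=\NNN_G(D)$. Suppose that $\w\psi\in\Irr(G)\cup\IBr(G)$ extends a character $\psi\in\Irr(b)\cup\IBr(b)$. Then $G=NH$ by the Frattini argument, and we identify $G/N$ with $H/M$.

In the three lemmas below we assume in addition that $\w\chi'\in\Irr(H)$ extends some $\chi'\in\Irr(b')$. The first two lemmas compare the homomorphisms
\[\omega:=\omega_{\w\psi}\qquad\text{and}\qquad\omega':=\omega_{\w\chi'}\circ\Br_D\]
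from $R:=(kG)^N$ to $k$. The algebra $R$ is graded by $G/N$, the component $R_x$ being spanned by the $N$-class sums contained in the coset $x$. Put
\[L:=\{g\in G\mid\omega'(R_{gN})\neq0\}.\]

\begin{lem}\label{compare}
\leavevmode
\begin{enumerate}
\item[(a)] The set $L$ is a normal subgroup of $G$ containing $N$. There is a $G$-invariant homomorphism $\beta\colon L/N\to k^\times$ such that $\omega=\beta(x)\omega'$ on $R_x$ for $x\in L/N$. On all other components both $\omega$ and $\omega'$ vanish.
\item[(b)] If $y\in\Cent_G(D)$ and $\w\chi'(y)^*\neq0$, then $y\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both $\omega$ and $\omega'$ are algebra homomorphisms that are invariant under $G=NH$. So $L$ is a normal subgroup containing $N$. They agree on $R_1=\Z(kN)$, because $(b')^N=b$. Let $n:=|G:N|$ and $z,w\in R_x$. Since $w^n$ and $zw^{n-1}$ lie in $R_1$, we have
\[\omega(w)^n=\omega'(w)^n\qquad\text{and}\qquad\omega(z)\omega(w)^{n-1}=\omega'(z)\omega'(w)^{n-1}.\]
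By the first equation, $\omega(w)=0$ if and only if $\omega'(w)=0$. If $\omega'(w)\neq0$, dividing the second equation by the first shows that $\omega=\beta(x)\omega'$ on $R_x$, where $\beta(x):=\omega(w)/\omega'(w)$. The map $\beta$ is multiplicative and $G$-invariant because $\omega$ and $\omega'$ are.

(b) The relative trace $\Tr_D^N(y)$ lies in $R_{yN}$. The fixed points of $D$ on the cosets $Dg\subseteq N$ are the cosets in $M$, and the other orbits are annihilated by $\Br_D$. Hence $\Br_D(\Tr_D^N(y))=\Tr_D^M(y)$, and
\[\omega'\big(\Tr_D^N(y)\big)=\Big(\frac{|M:D|}{\chi'(1)}\,\w\chi'(y)\Big)^* .\]
The fraction is a unit of $\cO$, since $\chi'$ has height zero.
\end{proof}

\begin{lem}\label{cyclic}
For every prime $q\neq p$, the Sylow $q$-subgroups of $G/L$ are cyclic.
\end{lem}

\begin{proof}
Let $\theta_\la$ be a constituent of $\chi'_C$. Put $I:=H_{\theta_\la}$ and $K:=\Cent_I(D)=\Cent_G(D)_\theta$. Since $\chi'$ is $H$-invariant, $H=MI$ and so $G=LI$. Moreover $I/K$ embeds in $\Aut(D)_\la$.

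If $\la\neq1$, let $g\in M_\theta$ map to a generator of $E$ and put $t:=e$. If $\la=1$, put $g:=1$ and $t:=1$. The constituents of $\chi'_C$ in $b_0$ are the $(\theta_\la)^{g^i}$ with $0\leq i<t$, and each has multiplicity one. In a module affording $\w\chi'$, the corresponding homogeneous components are stable under $K$. They afford characters $\zeta^{g^i}$ of $K$, where $\zeta$ extends $\theta_\la$.

Both $\zeta^0$ and $(\zeta^g)^0$ extend the irreducible Brauer character $\theta^0$. So they differ by a linear Brauer character of $K/C$, that is, by a homomorphism $\mu\colon K/C\to k^\times$. Let $K_0/C$ be its kernel. Then $K/K_0$ is cyclic, and $K_0=K$ if $\la=1$. Since $[K,g]\leq\Cent_G(D)\cap M=C$, the element $g$ fixes $\mu$. Hence all $\zeta^{g^i}$ have the same Brauer character on $K_0$, and so $\zeta^{g^i}(y)^*=\zeta(y)^*$ for all $y\in K_0$.

We claim that $K_0\leq L$. Let $x\in K_0$, and let $f\in\cO C$ be the block idempotent of $b_0$. As $\theta^0$ is irreducible, the reduction modulo $p$ of a representation affording $\zeta$ maps $\cO Cf$ onto a full matrix algebra over $k$. So there is some $a\in\cO Cf$ with $\zeta(ax)^*\neq0$, where characters are extended linearly. Then
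\[\w\chi'(ax)^*=\sum_{i=0}^{t-1}\zeta^{g^i}(ax)^*=t\,\zeta(ax)^*\neq0 .\]
Hence $\w\chi'(y)^*\neq0$ for some $y\in Cx$, and $x\in L$ by Lemma \ref{compare}(b).

If $\la=1$, it follows that $G/L$ is a quotient of $I/K\leq\Aut(D)$. This suffices, because $\Aut(D)$ is the direct product of a $p$-group and a cyclic group of order $p-1$. If $\la\neq1$, then $\Aut(D)_\la$ is a $p$-group. So the cyclic normal subgroup $KL/L$ has $p$-power index in $G/L$.
\end{proof}

The third lemma concerns the group $U:=\Cent_G(N)$, which is contained in $\Cent_H(M)$.

\begin{lem}\label{central}
Suppose that $\psi\in\Irr(b)$ and that $\psi$ and $\chi'$ are linked. Let $\nu$ and $\nu'$ be the linear characters by which $U$ acts in representations affording $\w\psi$ and $\w\chi'$. Then $\nu_p/\nu'_p$ is the restriction to $U$ of a linear character of $H/M$ of $p$-power order.
\end{lem}

\begin{proof}
It suffices to find a linear character $\delta$ of $H/M$ and an integer $s$ prime to $p$ such that $\delta_U$ has $p$-part $(\nu_p/\nu'_p)^s$. A suitable power of $\delta_p$ is then as required.

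Assume (L1) and let $s:=[\psi_M,\chi']$. By Gallagher's theorem, the part of $\w\psi_H$ lying over $\chi'$ is $\rho\w\chi'$ for a character $\rho$ of $H/M$ of degree $s$. Restricting to $U$ gives $\rho_U=s\cdot\nu/\nu'$. So we can take $\delta:=\det\rho$.

Assume (L2) and let $s:=r-1$. By Gallagher's theorem, $\w\psi^{\sigma_r}=\delta_1\w\psi$ and $(\w\chi')^{\sigma_r}=\delta_2\w\chi'$ for linear characters $\delta_1,\delta_2$ of $G/N=H/M$. Their restrictions to $U$ are $\nu^{\sigma_r}/\nu=(\nu_p)^s$ and $(\nu'_p)^s$. So we can take $\delta:=\delta_1/\delta_2$.
\end{proof}

We now drop the assumption that a local extension is given.

\begin{thm}\label{extend}
Let $N\lhd G$, and let $\w\psi$ be an extension of $\psi$ to $G$. Let $\psi'$ be $\NNN_G(D)$-invariant, and assume that either
\begin{itemize}
\item $\psi\in\IBr(b)$ and $\psi'\in\IBr(b')$, or
\item $\psi\in\Irr(b)$ and $\psi'\in\Irr(b')$ are linked.
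\end{itemize}
Then $\psi'$ has an extension $\w\psi'$ to $\NNN_G(D)$ satisfying (a) and (b) of Theorem \ref{general}.
\end{thm}

\begin{proof}
We construct an extension satisfying (a) and \eqref{match}. In the ordinary case let $\chi':=\psi'$. In the modular case let $\chi'$ be the unique character $\eta^M$ with $(\eta^M)^0=\psi'$. In both cases $\chi'$ is $H$-invariant.

\medskip\noindent\emph{Step 1: $\chi'$ has an extension $\w\chi'$ to $H$.} Lift the homomorphism $\beta$ of Lemma \ref{compare} to a linear character of $L/N$ of $p'$-order. It is $G$-invariant. By Lemma \ref{cyclic} it extends to the preimage of a Sylow $q$-subgroup of $G/L$ for every prime $q$ dividing its order. Hence it extends to a linear character $\w\beta$ of $G/N$, by \cite[Theorem (6.26)]{Isa}. Replacing $\w\chi'$ by $\w\beta\w\chi'$ multiplies $\omega'$ by $\w\beta(x)^*$ on $R_x$. So we may assume that $\omega=\omega'$, which is \eqref{match}.

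The elements of $U$ lie in $R$ and are fixed by $\Br_D$. Hence they act by the same scalars modulo $p$ on both sides. In the modular case this shows that $\w\psi':=(\w\chi')^0$ is as required. In the ordinary case it shows that $\nu_{p'}=\nu'_{p'}$. We then let $\w\psi'$ be the product of $\w\chi'$ with the linear character from Lemma \ref{central}. This gives (a). It does not affect \eqref{match}, since roots of unity of $p$-power order reduce to $1$.

\medskip\noindent\emph{Step 2: the general case.} Put $Q:=G/N=H/M$. There is a projective representation of $H$ associated with $\chi'$ whose factor set is inflated from $Q$ and takes values in a finite group of roots of unity \cite[Theorems (11.2) and (11.15)]{Isa}. This factor set defines a finite central extension $\wh Q$ of $Q$ such that $\chi'$ extends to the fibre product $\wh H:=H\times_Q\wh Q$. Let $\wh G:=G\times_Q\wh Q$, and identify $N$ with $N\times1\lhd\wh G$.

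The projection $\wh G\to G$ respects the conjugation actions on $N$, and its kernel $Z_0$ is central with $Z_0\cap N=1$. So $\NNN_{\wh G}(D)=\wh H$, and $\Cent_{\wh G}(D)$ and $\Cent_{\wh G}(N)$ are the full preimages of $\Cent_G(D)$ and $\Cent_G(N)$. Every $N$-class of $\wh G$ maps bijectively onto an $N$-class of $G$. Thus $(k\wh G)^N\to(kG)^N$ is surjective and commutes with $\Br_D$.

Apply Step 1 to the inflation of $\w\psi$ to $\wh G$. By (a), the resulting extension of $\psi'$ to $\wh H$ has $Z_0$ in its kernel. So it is a character of $H$, and it satisfies (a) and \eqref{match} for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For $D=1$ take the identity maps and $\w\psi':=\w\psi$. Otherwise take the bijections from Lemma \ref{ibr} and Proposition \ref{irr}. If $\psi$ extends to $G$, then $\psi'$ is $\NNN_G(D)$-invariant by equivariance, and Theorem \ref{extend} applies.
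\end{proof}

\section{The inductive Alperin-McKay condition for blocks with cyclic defect groups}\label{secAM}

From now on $S$ is a finite non-abelian simple group and $G$ is its universal covering group or its universal $p'$-covering group. For $Z\leq\Z(G)$ we identify $\Aut(G/Z)$ with the stabilizer of $Z$ in $\Aut(G)=\Aut(S)$, see \cite[Corollary 5.1.4]{GLS}. Given $\psi\in\Irr(G)\cup\IBr(G)$, we put $Z:=\ker(\psi)\cap\Z(G)$. Bars denote images in $\ov G:=G/Z$, and also the characters of such images that lift to given characters.

\begin{defi}[{\cite[Definition 6.2]{KS13}}]\label{defAM}
Let $G$ be the universal covering group of $S$ and $B$ a block of $G$ with defect group $D$. Write $\Irr_0$ for sets of height zero characters. The \emph{inductive AM condition} for $B$ consists of the following requirements.
\begin{enumerate}
\item[(i)] There is an $\Aut(G)_{B,D}$-stable subgroup $M$ with $\NNN_G(D)\leq M\lneq G$.
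\item[(ii)] For the block $B'$ of $M$ with $(B')^G=B$ there is an $\Aut(G)_{B,D}$-equivariant bijection $\Irr_0(B)\to\Irr_0(B')$, $\chi\mapsto\chi'$, such that $\chi$ and $\chi'$ lie over the same character of $\Z(G)$.
\item[(iii)] For each $\chi\in\Irr_0(B)$ there is a finite group $A$ with $\ov G\lhd A$, $\Cent_A(\ov G)=\Z(A)$ and $A/\Z(A)=\Aut(G)_\chi$. There are extensions $\w\chi$ of $\ov\chi$ to $A$ and $\w\chi'$ of $\ov{\chi'}$ to $\ov M\NNN_A(\ov D)$ that lie over the same character of $\Z(A)$ and satisfy
\[\bl(\w\chi_J)=\bl\big(\w\chi'_{\ov M\NNN_J(\ov D)}\big)^J\quad\text{whenever }\ov G\leq J\leq A .\]
\end{enumerate}
If $D$ is central, no proper subgroup contains $\NNN_G(D)$, and (i) has to be read with $M=G$.
\end{defi}

The next two lemmas serve for both inductive conditions.

\begin{lem}\label{groupA}
For $\psi\in\Irr(G)\cup\IBr(G)$ there is a finite group $A$ with $\ov G\lhd A$, $\Cent_A(\ov G)=\Z(A)$ and $A/\Z(A)=\Aut(G)_\psi$, such that $\ov\psi$ extends to $A$. If $\psi$ is a Brauer character, $A$ can be chosen with $p\nmid|\Z(A)|$.
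\end{lem}

\begin{proof}
If $\psi$ is trivial, take $A:=\Aut(S)$. Otherwise $\ker(\psi)=Z$. Let $F$ be $\mathbb C$ or $k$, as appropriate, and put $n:=\psi(1)$. Since $G$ is perfect, a representation affording $\psi$ embeds $\ov G$ in $\SL_n(F)$. Let $A$ be the normalizer of $\ov G$ in $\SL_n(F)$. By Schur's lemma, $\Cent_A(\ov G)$ consists of the scalar matrices of determinant $1$. So it is finite, equals $\Z(A)$, and is a $p'$-group if $F=k$. An automorphism of $\ov G$ fixes $\ov\psi$ if and only if it is induced by an invertible matrix, and this matrix can be scaled to have determinant $1$. Hence $A/\Z(A)=\Aut(G)_\psi$. The natural representation of $A$ affords an extension of $\ov\psi$.
\end{proof}

\begin{lem}\label{quotient}
Let $B$ be a block of $G$ with defect group $D$ and Brauer correspondent $B'$ in $M:=\NNN_G(D)$. Let $\psi$ and $\psi'$ be irreducible ordinary or Brauer characters of $B$ and $B'$, and suppose that $Z=\ker(\psi)\cap\Z(G)$ lies in $\ker(\psi')$. Then $\NNN_{\ov G}(\ov D)=\ov M$, the block $\bl(\ov\psi)$ has defect group $\ov D$, and $\bl(\ov{\psi'})$ is its Brauer correspondent. Every automorphism of $G$ that stabilizes $DZ$ stabilizes $D$.
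\end{lem}

\begin{proof}
The group $D$ contains the Sylow $p$-subgroup of $Z$, so it is the unique Sylow $p$-subgroup of $DZ$. This gives the first and the last assertion. By \cite[Theorems (9.9) and (9.10)]{Nav}, $\bl(\ov\psi)$ is the only block of $\ov G$ dominated by $B$, and both $\bl(\ov\psi)$ and $c:=\bl(\ov{\psi'})$ have defect group $\ov D$. The quotient map $\pi\colon kG\to k\ov G$ commutes with the truncation maps $\pr$ onto $kM$ and $k\ov M$. Hence on $\Z(kG)$ we have
\[\omega_B=\omega_{B'}\circ\pr=\omega_c\circ\pi\circ\pr=\omega_c\circ\pr\circ\pi=\omega_{c^{\ov G}}\circ\pi .\]
So $B$ dominates $c^{\ov G}$, and therefore $c^{\ov G}=\bl(\ov\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $B$ have cyclic defect group $D$, and take $M:=\NNN_G(D)$. If $D$ is central, then the identity map, the group $A$ of Lemma \ref{groupA} and $\w\chi':=\w\chi$ satisfy all requirements. So let $D$ be non-central. Then $M\neq G$ and (i) holds.

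All characters of $B$ and $B'$ have height zero. Let $\chi\mapsto\chi'$ be the bijection of Proposition \ref{irr}. Theorem \ref{extend}, applied to $G\lhd G$, shows that $\chi$ and $\chi'$ lie over the same character of $\Z(G)$. This gives (ii).

Let $\chi\in\Irr(B)$, and take $A$ and an extension $\w\chi$ of $\ov\chi$ from Lemma \ref{groupA}. By Lemma \ref{quotient}, $\ov\chi$ and $\ov{\chi'}$ lie in Brauer corresponding blocks with cyclic defect group $\ov D\neq1$. They are linked, since neither (L1) nor (L2) is affected by passing to the quotient. The group $\NNN_A(\ov D)$ contains $\ov M$ and induces automorphisms of $G$ that stabilize $\chi$ and $D$. By equivariance it fixes $\ov{\chi'}$. Now Theorem \ref{extend}, applied to $\ov G\lhd A$, gives (iii).
\end{proof}

\section{The inductive blockwise Alperin weight condition for blocks with cyclic defect groups}\label{secBAW}

In this section $G$ is the universal $p'$-covering group of $S$. Let $B$ be a block and $Q$ a $p$-subgroup of $G$. We write $\dz(\NNN_G(Q)/Q,B)$ for the set of defect zero characters of $\NNN_G(Q)/Q$ whose lifts to $\NNN_G(Q)$ lie in blocks inducing $B$.

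\begin{defi}[{\cite[Definition 3.2]{KS13}}]\label{defBAW}
The \emph{inductive BAW condition} for $B$ consists of the following requirements, in which $Q$ runs over the radical $p$-subgroups of $G$.
\begin{enumerate}
\item[(i)] There are subsets $\IBr(B\mid Q)\subseteq\IBr(B)$ with $\IBr(B\mid Q)^a=\IBr(B\mid Q^a)$ for $a\in\Aut(G)_B$. The set $\IBr(B)$ is their disjoint union when $Q$ runs over representatives of the $G$-conjugacy classes.
\item[(ii)] There are bijections $\Omega_Q\colon\IBr(B\mid Q)\to\dz(\NNN_G(Q)/Q,B)$ with $\Omega_Q(\phi)^a=\Omega_{Q^a}(\phi^a)$ for $a\in\Aut(G)_B$.
\item[(iii)] For each $\phi\in\IBr(B\mid Q)$ there is a finite group $A$ with $\ov G\lhd A$, $\Cent_A(\ov G)=\Z(A)$, $p\nmid|\Z(A)|$ and $A/\Z(A)\cong\Aut(G)_\phi$. There are an extension $\w\phi\in\IBr(A)$ of $\ov\phi$ and an extension $\w\phi'\in\IBr(\NNN_A(\ov Q))$ of the Brauer character of $\NNN_{\ov G}(\ov Q)$ given by $\Omega_Q(\phi)^0$, such that
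\[\bl(\w\phi_J)=\bl\big(\w\phi'_{\NNN_J(\ov Q)}\big)^J\quad\text{whenever }\ov G\leq J\leq A .\]
\item[(iv)] If $B$ has defect zero, then $\Omega_1(\chi^0)=\chi$ for $\chi\in\Irr(B)$, and $\w\phi'=\w\phi$.
\end{enumerate}
\end{defi}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $B$ have cyclic defect group $D$ and Brauer correspondent $B'$. Since $D$ is abelian, $\dz(\NNN_G(Q)/Q,B)$ is empty unless $Q$ is conjugate to $D$ \cite[proof of Consequence 2]{Alperin}. We put $\IBr(B\mid Q):=\IBr(B)$ if $Q$ is conjugate to the radical subgroup $D$, and $\IBr(B\mid Q):=\emptyset$ otherwise. Then (i) holds. If $D=1$, the choices prescribed in (iv) and the group from Lemma \ref{groupA} satisfy all requirements. So let $D\neq1$.

By Brauer's first main theorem and Notation \ref{local}, restriction to $p$-regular elements identifies $\dz(\NNN_G(D)/D,B)$ with $\IBr(B')$. Let $\Omega_D\colon\phi\mapsto\phi'$ be the bijection of Lemma \ref{ibr}, and put $\Omega_{D^g}(\phi):=\Omega_D(\phi)^g$ for $g\in G$. This is well defined, and (ii) holds because $\Aut(G)_B=\Inn(G)\Aut(G)_{B,D}$.

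By conjugation it suffices to check (iii) for $Q=D$. Let $\phi\in\IBr(B)$, and take $A$ and an extension $\w\phi$ of $\ov\phi$ from Lemma \ref{groupA}. The blocks $B$ and $B'$ cover the same block of the $p'$-group $\Z(G)$, so $Z\leq\ker(\phi')$. By Lemma \ref{quotient}, $\ov\phi$ and $\ov{\phi'}$ lie in Brauer corresponding blocks with defect group $\ov D\cong D$. By equivariance, $\NNN_A(\ov D)$ fixes $\ov{\phi'}$. Theorem \ref{extend}, applied to $\ov G\lhd A$, gives (iii).
\end{proof}

\end{document}
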